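\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{float}
\usepackage{booktabs}

\title{On the Non-optimality of Tape Merge below Size Ratio Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\sav}{\overline{M}}

\begin{document}

\maketitle

\begin{abstract}
Tape merge combines sorted lists of sizes $m$ and $n$ with at most $m+n-1$ comparisons. Li, Sun and Zhang showed that this is optimal in the worst case for $m\leq n\leq 1.52m$, and asked whether a significantly better algorithm exists anywhere in the range $m\leq n\leq 2m$. We answer this question affirmatively. We give a deterministic linear-time algorithm that makes at most $(55m+29n-36)/38$ comparisons. It saves a linear number of comparisons over tape merge at every fixed ratio $n/m>17/9$, and over the binary merge of Hwang and Lin at every fixed ratio between $17/9$ and $21/10$. In particular, the largest $n$ for which tape merge is optimal is at most $(17m+2)/9$, where the previous bound was $2m-3$. The proof can be checked by hand. We also show that there is a single critical ratio below which tape merge is within $O(\log m)$ comparisons of optimal and above which it wastes $\Theta(m)$, and that one linear-time algorithm is optimal up to $o(m+n)$ comparisons for all sizes.
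\end{abstract}

\section{Introduction}

The input of the $(m,n)$ merging problem consists of two sorted lists $A$ and $B$,
$$a_1<a_2<\cdots<a_m\qquad\text{and}\qquad b_1<b_2<\cdots<b_n,$$
with no element in common. The task is to find the order of all $m+n$ elements by pairwise comparisons. We write $M(m,n)$ for the least number of comparisons with which a deterministic algorithm can do this in the worst case. Knuth~\cite[Section 5.3.2]{taocp} gives the classical account of this function.

The textbook algorithm, \emph{tape merge}, repeatedly compares the heads of the two lists and outputs the smaller one. It gives $M(m,n)\leq m+n-1$. The range in which this bound is the truth is measured by
$$\alpha(m)=\max\{n\geq m\ :\ M(m,n)=m+n-1\}.$$
Graham and Karp (see~\cite{taocp}) proved that $M(m,m)=2m-1$. The bound $\alpha(m)\geq\lfloor 3m/2\rfloor+1$ is due to Stockmeyer and Yao~\cite{yao}, to Murphy and Paull~\cite{murphy}, and to Christen~\cite{christen1}. Li, Sun and Zhang~\cite{lsz} went further and proved that tape merge is optimal whenever $m\leq n\leq\frac{38}{25}m$.

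Upper bounds have stayed at ratio $2$ since the \emph{binary merge} of Hwang and Lin~\cite{hl} appeared in 1972. In the range that concerns us its worst-case cost is
$$M_{bm}(m,n)=\begin{cases} m+n-1 & \text{if } m\leq n\leq 2m,\\ 2m+\lfloor n/2\rfloor-1 & \text{if } 2m\leq n\leq 4m.\end{cases}$$
An improvement at a fixed ratio $n/m$ is called \emph{significant} if it saves $\Omega(m)$ comparisons. Significant improvements of binary merge were found by Manacher~\cite{manacher} and by Thanh and Bui~\cite{thanh} for ratios at least $8$, and by Christen~\cite{christen2} for ratios above $3$. For smaller ratios only constant savings were known. The best of these, from~\cite{lsz}, are $M(m,2m)\leq 3m-3$ for $m\geq10$ and $\alpha(m)\leq 2m-3$ for $m\geq7$. Li, Sun and Zhang noted that their recursion cannot yield even $\alpha(m)\leq 2m-\omega(1)$. They left open whether an efficient algorithm can do significantly better for $n\leq 2m$.

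\subsection{Our Results}

Our main result is such an algorithm.

\begin{theorem}\label{thm:main}
For all $m,n\geq1$,
$$M(m,n)\leq\frac{55m+29n-36}{38}.$$
The bound is achieved by a deterministic algorithm that runs in time $O(m+n)$.
\end{theorem}

It follows that the optimality of tape merge ends at a ratio bounded away from $2$.

\begin{theorem}\label{thm:alpha}
\begin{enumerate}
\item[(a)] $\alpha(m)\leq(17m+2)/9$ for every $m\geq1$.
\item[(b)] For every fixed $r>17/9$ we have $M(m,\lfloor rm\rfloor)\leq m+\lfloor rm\rfloor-\Omega(m)$.
\item[(c)] For every fixed $r$ with $17/9<r<21/10$ we have $M(m,\lfloor rm\rfloor)\leq M_{bm}(m,\lfloor rm\rfloor)-\Omega(m)$. In particular, $M(m,2m)<3m-m/38$.
\end{enumerate}
\end{theorem}

The algorithm works in rounds, each of which looks at no more than $7$ elements of $A$ and $17$ elements of $B$. Binary merge and its modification in~\cite{lsz} both have a step that spends three comparisons on one element of $A$ and two of $B$, and an adversary can force that step again and again. Our round avoids this by starting with the comparison of $a_6$ and $b_{10}$. If $a_6<b_{10}$, then $A$ is locally dense, and a variant of tape merge loses at most that first comparison. If $a_6>b_{10}$, then $A$ is locally sparse. We then cut off a small subproblem that can be solved with several comparisons fewer than tape merge needs.

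We complement this with two general results. The first shows that the change in the behaviour of tape merge happens at a single ratio.

\begin{theorem}\label{thm:threshold}
There is a constant $\tau$ with $38/25\leq\tau\leq17/9$ such that, for every fixed $r\geq1$,
$$m+\lfloor rm\rfloor-1-M(m,\lfloor rm\rfloor)=\begin{cases}O(\log m)&\text{if } r<\tau,\\ \Theta(m)&\text{if } r>\tau.\end{cases}$$
\end{theorem}

The second shows that every significant improvement, known or not, can be realized efficiently.

\begin{theorem}\label{thm:universal}
There is a deterministic algorithm that merges lists of total size $N=m+n$ in time $O(N)$ on a word RAM, with at most $M(m,n)+O(N\log\log N/\log N)$ comparisons.
\end{theorem}

\subsection{Related work}

Exact values of $M(m,n)$ are known for $m=2$~\cite{hl2}, for $m=3$~\cite{hwang}, and for $m=4$ and partly $m=5$~\cite{monting}. Knuth~\cite{taocp} records $M(5,9)=12$, and Smith and Lang~\cite{game} found $M(7,12)=17$ by computer search. The bounds on $M$ in Section~\ref{section:small} are therefore known. We derive them together with the bounds that we need for problems with prior information.

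Randomization helps at smaller ratios. Fernandez de la Vega, Kannan and Santha~\cite{fks} gave a randomized algorithm that is significantly faster than binary merge above the golden ratio. Their bound concerns the expected number of comparisons, so it says nothing about $M(m,n)$.

Several of our ingredients have precedents. Comparing an interior element near its expected position is the principle of Tanner's algorithm for the average case~\cite{tanner}. Testing ahead and then inserting backwards is the principle of Christen's algorithm~\cite{christen2}. The base case of Lemma~\ref{lem:dense} is a branch of the Modified Binary Merge of~\cite{lsz}. Theorem~\ref{thm:universal} uses the familiar device of precomputing optimal decision trees for small instances, as in~\cite{pr}.

\vspace{1em}
\textbf{Organization.}
Section~\ref{section:prelim} fixes notation and collects known facts. Section~\ref{section:small} bounds the cost of some small merging problems. Section~\ref{section:upper} presents the algorithm and proves Theorems~\ref{thm:main} and~\ref{thm:alpha}. Section~\ref{section:threshold} proves Theorems~\ref{thm:threshold} and~\ref{thm:universal}, and Section~\ref{section:conclusion} lists open problems.

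\section{Preliminaries}\label{section:prelim}

We write $\lg$ for the binary logarithm and set $M(m,0)=M(0,n)=0$. Let $h_i$ be the number of elements of $B$ that are smaller than $a_i$. Then $0\leq h_1\leq\cdots\leq h_m\leq n$, and merging means determining all the $h_i$. The comparison of $a_i$ with $b_j$, written $a_i:b_j$, tells us whether $h_i<j$ or $h_i\geq j$. If $h_i$ is known to lie among $t$ consecutive values, binary search finds it with $\lceil\lg t\rceil$ comparisons. When elements have been output, we renumber the remaining elements of each list from $1$.

For a condition $\Phi$, let $M(m,n\mid\Phi)$ be the optimal worst-case cost when the input is promised to satisfy $\Phi$. Reversing the order replaces $h_i$ by $n-h_{m+1-i}$ and does not change costs.

\begin{definition}
Let $\sav(m,n)=m+n-1-M(m,n)$, and let
\begin{align*}
P(m,n)&=M(m,n\mid h_1\leq1)=M(m,n\mid h_m\geq n-1),\\
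Q(m,n)&=M(m,n\mid h_1\leq1,\ h_m\geq n-1).
\end{align*}
\end{definition}

Both $M(m,n)$ and $P(m,n)$ are nondecreasing in $n$, since we may append a largest element to $B$. We use the following known facts.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item[(a)] $M(m+m',n+n')\geq M(m,n)+M(m',n')$.
\item[(b)] $M(m,m)=2m-1$ for $m\geq1$ \textup{\cite{taocp}}.
\item[(c)] $M(m,n)\leq 2m+\lfloor n/2\rfloor-1$ for $m\geq1$ and $n\geq2$ \textup{\cite{hl}}.
\item[(d)] $M(m,2m+2k)\leq 3m+k-2$ for $m\geq3$ and $k\geq-1$ \textup{\cite[Theorem 6]{lsz}}.
\item[(e)] $M(m,n)=m+n-1$ for $1\leq m\leq n\leq\frac{38}{25}m$ \textup{\cite[Theorem 1]{lsz}}.
\end{enumerate}
\end{lemma}

For (a), the adversary places an $(m,n)$ problem entirely below an $(m',n')$ problem and plays optimally in each. For (c), tape merge $A$ with $b_2,b_4,\ldots$; this leaves at most two candidates for each $h_i$. Part (e) is needed only for the inequality $\tau\geq38/25$. The instances of (d) that we use are $M(m,2m)\leq3m-2$ for $3\leq m\leq8$ and
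\begin{equation}\label{eq:known}
M(3,8)\leq8,\qquad M(4,10)\leq11,\qquad M(4,12)\leq12,\qquad M(4,14)\leq13.
\end{equation}

\section{Inequalities about small merging problems}\label{section:small}

This section supplies the subroutines of our algorithm. Only Lemma~\ref{lem:three}(b) and Lemma~\ref{lem:five} are used later.

\begin{lemma}\label{lem:three}
\begin{enumerate}
\item[(a)] $M(2,4\mid h_1\leq3)\leq4$.
\item[(b)] $M(2,12)\leq7$ and $M(3,13)\leq10$.
\item[(c)] $P(2,3)\leq3$, $P(2,7)\leq4$ and $P(2,15)\leq5$.
\item[(d)] $Q(3,n)\leq5$ for $3\leq n\leq7$, and $Q(3,n)\leq6$ for $8\leq n\leq15$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (a).} Compare $a_2:b_3$. If $h_2\leq2$, a $(2,2)$ problem remains, which costs $3$. Otherwise $h_1$ has four candidates and $h_2$ has two, and this costs $2+1$.

\emph{Part (b).} In the $(2,n)$ problem with $n\geq8$, compare $a_1:b_4$. If $h_1\geq4$, a $(2,n-4)$ problem remains. Otherwise compare $a_2:b_5$. If $h_2\leq4$, use Part (a), and if $h_2\geq5$, find $h_1$ and $h_2$ by binary search. Thus
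$$M(2,n)\leq\max\{1+M(2,n-4),\ 2+4,\ 2+2+\lceil\lg(n-4)\rceil\}.$$
Since $M(2,4)\leq5$, we get $M(2,8)\leq6$ and then $M(2,12)\leq7$.

In the $(3,13)$ problem, compare $a_1:b_4$. If $h_1\leq3$, compare $a_2:b_5$. If also $h_2\leq4$, compare $a_3:b_6$. The four outcomes are $h_1\geq4$, $h_2\geq5$, $h_3\leq5$ and $h_3\geq6$, and they give
$$M(3,13)\leq\max\{1+M(3,9),\ 2+2+M(2,8),\ 3+M(3,5),\ 3+4+3\}.$$
In the last term we used Part (a) for $h_1,h_2$ and binary search for $h_3$. We have $M(3,9)\leq9$ by Lemma~\ref{lem:known}(c), and $M(3,5)\leq7$ by tape merge. So the maximum is at most $10$.

\emph{Part (c).} We show $P(2,2^k-1)\leq k+1$ by induction on $k\geq1$. The case $k=1$ is tape merge. For $k\geq2$, assume $h_1\leq1$ and compare $a_2:b_{2^{k-1}}$. If $a_2$ is smaller, the rest costs $P(2,2^{k-1}-1)\leq k$. Otherwise $h_1$ costs one comparison and $h_2$ costs $k-1$.

\emph{Part (d).} Compare $a_2:b_j$ with $j=\lceil n/2\rceil$. If $a_2<b_j$, then $h_1,h_2$ cost $P(2,j-1)$ and $h_3$ costs $1$. Otherwise $h_1$ costs $1$ and $h_2,h_3$ cost $P(2,n-j)$. Hence $Q(3,n)\leq2+P(2,\lfloor n/2\rfloor)$, and Part (c) applies.
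\end{proof}

To reach $m=5$ we need two auxiliary families. For $2\leq j<n\leq15$, put
$$F_j(n)=M(3,n\mid h_1<j,\ h_3\geq n-1),\qquad G_j(n)=M(4,n\mid h_2<j,\ h_4\geq n-1).$$

\begin{lemma}\label{lem:FG}
For $5\leq k\leq8$, we have
\begin{enumerate}
\item[(a)] $F_{k-1}(2k-2)\leq k+1$ and $F_k(2k-1)\leq k+2$;
\item[(b)] $G_{k-2}(2k-3)\leq k+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:three}(c) and (d) throughout.

\emph{Part (a).} We have $F_2(n)=Q(3,n)$. The first comparisons $a_1:b_1$ and $a_1:b_2$ give, respectively,
\begin{align}
F_j(n)&\leq1+\max\{P(2,n),\ F_{j-1}(n-1)\} &&(j\geq3),\label{eq:F1}\\
F_j(n)&\leq1+\max\{Q(3,n),\ F_{j-2}(n-2)\} &&(j\geq4).\label{eq:F2}
\end{align}
From \eqref{eq:F1} we get $F_3(n)\leq6$ for $n\leq8$, and $F_3(n)\leq7$ in general. From \eqref{eq:F2} we then get
$$F_4(n)\leq7,\qquad F_5(n)\leq8,\qquad F_6(n)\leq8,\qquad F_7(n)\leq9,$$
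and also $F_5(10)\leq1+\max\{6,F_3(8)\}\leq7$. This proves the first inequality for $k=6,7,8$.

For $F_4(8)$, compare $a_2:b_5$. If $h_2\leq4$, then $h_1,h_2$ cost $4$ by Lemma~\ref{lem:three}(a), and $h_3$ costs $1$. If $h_2\geq5$, then $h_1$ costs $2$, and $h_2,h_3$ cost $P(2,3)\leq3$. So $F_4(8)\leq6$, which is the case $k=5$. The second inequality follows from the first by \eqref{eq:F1}.

\emph{Part (b).} Comparing $a_2:b_1$ gives
$$G_2(n)\leq1+\max\{P(2,n),\ 1+P(2,n-1)\}.$$
So $G_2(n)\leq6$ for $n\leq8$, and $G_2(n)\leq7$ in general. For $j\geq3$, comparing $a_1:b_1$ gives
$$G_j(n)\leq1+\max\{F_j(n),\ G_{j-1}(n-1)\}.$$
Hence $G_3(n)\leq7$ for $n\leq8$, and $G_3(n)\leq8$ in general. In turn $G_4(n)\leq8$ for $n\leq9$, and $G_4(n)\leq9$ in general. This covers $k=5$ and $k=6$.

For $j\geq5$, compare $a_2:b_{j-2}$. If $a_2$ is smaller, the rest costs $G_{j-2}(n)$. Otherwise one more comparison determines $h_2\in\{j-2,j-1\}$. Then $h_1$ costs $\lceil\lg(h_2+1)\rceil$, and $h_3,h_4$ cost $P(2,n-h_2)$. Therefore
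\begin{align*}
G_5(11)&\leq\max\{1+G_3(11),\ 2+2+P(2,8),\ 2+3+P(2,7)\}\leq9,\\
G_6(13)&\leq\max\{1+G_4(13),\ 2+3+P(2,9),\ 2+3+P(2,8)\}\leq10.
\end{align*}
These are the cases $k=7$ and $k=8$.
\end{proof}

\begin{lemma}\label{lem:five}
For $4\leq k\leq8$, we have $P(5,2k-1)\leq k+6$ and $M(5,2k-1)\leq k+7$.
\end{lemma}

\begin{proof}
Suppose $h_1\leq1$ is known, and consider the following step. Compare $a_2:b_2$. If $a_2<b_2$, compare $a_2:b_1$. If $h_1$ is still undetermined, compare $a_1:b_1$. There are three outcomes:
\begin{equation}\label{eq:step}
\begin{array}{lll}
h_2\geq2: & a_1,b_1,b_2\text{ are output} & \text{after 2 comparisons},\\
h_2=0: & a_1,a_2\text{ are output} & \text{after 2 comparisons},\\
h_2=1: & a_1,a_2,b_1\text{ are output} & \text{after 3 comparisons}.
\end{array}
\end{equation}
This gives
$$P(5,7)\leq\max\{2+M(4,5),\ 2+M(3,7),\ 3+M(3,6)\}\leq10,$$
since $M(4,5)\leq8$, $M(3,7)\leq M(3,8)\leq8$ and $M(3,6)\leq7$. Tape merge gives $M(5,7)\leq11$. This is the case $k=4$.

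Now let $5\leq k\leq8$. To bound $Q(5,2k-1)$, compare $a_3:b_k$. Reversal preserves the promise and exchanges the two answers, so we may assume $h_3<k$. Apply the step \eqref{eq:step}. By Lemma~\ref{lem:FG},
$$Q(5,2k-1)\leq1+\max\{2+G_{k-2}(2k-3),\ 2+F_k(2k-1),\ 3+F_{k-1}(2k-2)\}\leq k+5.$$
Finally, comparing $a_5:b_{n-1}$ under the promise $h_1\leq1$, and $a_1:b_2$ under no promise, gives
\begin{align*}
P(5,n)&\leq1+\max\{P(5,n-2),\ Q(5,n)\},\\
M(5,n)&\leq1+\max\{M(5,n-2),\ P(5,n)\}.
\end{align*}
The lemma follows by induction on $k$.
\end{proof}

\section{Upper bounds for $\alpha(m)$}\label{section:upper}

We consider procedures that output, in sorted order, an initial segment $a_1,\ldots,a_p,b_1,\ldots,b_q$ of the merged list. For $p<m$, these elements form an initial segment exactly when $h_p\leq q\leq h_{p+1}$, where $h_0=0$.

\begin{definition}
If a run of such a procedure makes $c$ comparisons, its \emph{gain} is
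$$55p+29q-38c.$$
\end{definition}

Gains add when procedures are run one after another. A step of tape merge gains $17$ if it outputs an element of $A$, and $-9$ if it outputs an element of $B$. Theorem~\ref{thm:main} will follow by iterating the next statement.

\begin{theorem}\label{thm:round}
Let $m\geq8$ and $n\geq18$. There is a procedure that examines only $a_1,\ldots,a_7$ and $b_1,\ldots,b_{17}$, outputs a nonempty initial segment consisting of some of these elements, and has nonnegative gain on every input.
\end{theorem}

We first show how to turn an answer of the form $a_i<b_j$ into gain.

\begin{lemma}\label{lem:dense}
Let $1\leq i<m$ and $2\leq j\leq n$, and suppose that $a_i<b_j$ is known. There is a procedure that examines and outputs only elements among $a_1,\ldots,a_{i+1},b_1,\ldots,b_j$, outputs a nonempty initial segment, and gains at least
$$u(i,j)=17i-9j+26.$$
\end{lemma}

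\begin{proof}
We use induction on $i+j$. For $(i,j)=(1,2)$, apply the step \eqref{eq:step}. Its three outcomes gain $37$, $34$ and $25$, and $u(1,2)=25$. For all other $(i,j)$, compare $a_1:b_1$.

\emph{Case (a): $a_1<b_1$.} Output $a_1$, which gains $17$. If $i=1$, then $j\geq3$ and $u(1,j)\leq16$, so we stop. If $i\geq2$, we continue with $(i-1,j)$ and gain at least $17+u(i-1,j)=u(i,j)$ in total.

\emph{Case (b): $a_1>b_1$.} Output $b_1$, which gains $-9$. If $j\geq3$, we continue with $(i,j-1)$ and gain at least $-9+u(i,j-1)=u(i,j)$ in total. If $j=2$, then $a_1,\ldots,a_i$ come next and are output without further comparisons. The total gain is then $55i-9\geq17i+8=u(i,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The procedure starts at step S1 of the decision tree in Table~\ref{tab:tree} and follows it to one of fourteen cases.

\begin{table}[H]
\centering
\begin{tabular}{llll}
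\toprule
Step & Comparison & If $<$ & If $>$\\
\midrule
S1 & $a_6:b_{10}$ & Case 1 & S2\\
S2 & $a_6:b_{13}$ & S3 & S7\\
S3 & $a_5:b_{10}$ & Case 2 & S4\\
S4 & $a_6:b_{12}$ & S5 & S6\\
S5 & $a_6:b_{11}$ & Case 3 & Case 4\\
S6 & $a_5:b_{12}$ & Case 5 & Case 6\\
S7 & $a_5:b_{14}$ & Case 7 & S8\\
S8 & $a_5:b_{16}$ & S9 & S11\\
S9 & $a_6:b_{16}$ & S10 & Case 10\\
S10 & $a_6:b_{15}$ & Case 8 & Case 9\\
S11 & $a_4:b_{15}$ & Case 11 & S12\\
S12 & $a_3:b_{14}$ & Case 12 & S13\\
S13 & $a_2:b_{13}$ & Case 13 & Case 14\\
\bottomrule
\end{tabular}
\caption{The opening comparisons of a round.}\label{tab:tree}
\end{table}

Table~\ref{tab:cases} lists, for each case, what is known and how many comparisons have been made (the depth). It also names the subproblem that is solved next. An entry $M(s,t)$ or $P(s,t)$ means that $a_1,\ldots,a_s$ are merged with $b_1,\ldots,b_t$. An entry $P(s,t)$ uses the known inequality $h_s\geq t-1$. The costs come from \eqref{eq:known}, Lemma~\ref{lem:three}(b) and Lemma~\ref{lem:five}.

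In every row that names a subproblem, solving it determines $h_1,\ldots,h_p$, and $h_p\leq q\leq h_{p+1}$ is known. So the initial segment $(p,q)$ can be output. The last two columns give an upper bound on the number of comparisons made so far and the resulting lower bound on the gain.

\begin{table}[H]
\centering
\small
\begin{tabular}{rlclcrr}
\toprule
Case & Known & Depth & Subproblem & $(p,q)$ & $c$ & Gain\\
\midrule
1 & $h_6\leq9$ & 1 & none & $(0,0)$ & 1 & $-38$\\
2 & $h_5\leq9$, $10\leq h_6\leq12$ & 3 & $M(5,9)\leq12$ & $(5,10)$ & 15 & $-5$\\
3 & $h_5=h_6=10$ & 5 & $M(4,10)\leq11$ & $(6,10)$ & 16 & $12$\\
4 & $h_5\geq10$, $h_6=11$ & 5 & $P(5,11)\leq12$ & $(6,11)$ & 17 & $3$\\
5 & $10\leq h_5\leq11$, $h_6=12$ & 5 & $P(5,11)\leq12$ & $(6,12)$ & 17 & $32$\\
6 & $h_5=h_6=12$ & 5 & $M(4,12)\leq12$ & $(6,12)$ & 17 & $32$\\
7 & $h_5\leq13\leq h_6$ & 3 & $M(5,13)\leq14$ & $(5,13)$ & 17 & $6$\\
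8 & $h_5=h_6=14$ & 6 & $M(4,14)\leq13$ & $(6,14)$ & 19 & $14$\\
9 & $h_5\geq14$, $h_6=15$ & 6 & $P(5,15)\leq14$ & $(6,15)$ & 20 & $5$\\
10 & $14\leq h_5\leq15$, $h_6\geq16$ & 5 & $P(5,15)\leq14$ & $(5,16)$ & 19 & $17$\\
11 & $h_4\leq14$, $h_5\geq16$ & 5 & $M(4,14)\leq13$ & $(4,16)$ & 18 & $0$\\
12 & $h_3\leq13$, $h_4\geq15$ & 6 & $M(3,13)\leq10$ & $(3,15)$ & 16 & $-8$\\
13 & $h_2\leq12$, $h_3\geq14$ & 7 & $M(2,12)\leq7$ & $(2,14)$ & 14 & $-16$\\
14 & $h_2\geq13$ & 7 & none & $(0,0)$ & 7 & $-266$\\
\bottomrule
\end{tabular}
\caption{The cases of a round. In Cases 12--14 we also know $h_4\geq15$ and $h_5\geq16$.}\label{tab:cases}
\end{table}

In Cases 3--11 the gain is nonnegative and the procedure stops. In the other five cases it continues with the information that is left over. Below, indices refer to the lists as they were at the start of the round, and $(p,q)$ and $c$ are totals for the round.

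\emph{Case 1.} We know $a_6<b_{10}$. Lemma~\ref{lem:dense} gains at least $u(6,10)=38$, so the total gain is nonnegative.

\emph{Case 2.} We know $a_6<b_{13}$. Here $a_6$ is the first remaining element of $A$ and $b_{13}$ is the third remaining element of $B$. Lemma~\ref{lem:dense} gains at least $u(1,3)=16$, so the total gain is at least $11$.

\emph{Case 12.} We have output $(3,15)$ with at most $16$ comparisons, and we know $h_5\geq16$. Compare $a_4:b_{17}$. If $a_4>b_{17}$, output $b_{16}$ and $b_{17}$. Then $(p,q)=(3,17)$ and $c\leq17$, and the gain is at least $12$. Otherwise compare $a_4:b_{16}$ and output these two elements, both of which precede $a_5$ and $b_{17}$. Then $(p,q)=(4,16)$ and $c\leq18$, and the gain is at least $0$.

\emph{Case 13.} We have output $(2,14)$ with at most $14$ comparisons. Compare $a_3:b_{16}$. If $a_3>b_{16}$, output $b_{15}$ and $b_{16}$. Then $(p,q)=(2,16)$ and $c\leq15$, and the gain is at least $4$. Otherwise compare $a_3:b_{15}$ and output these two elements, both of which precede $a_4$ and $b_{16}$. We have now output $(3,15)$ with at most $16$ comparisons and know $h_5\geq16$, so we finish as in Case 12.

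\emph{Case 14.} Compare $a_1:b_8$, and if $a_1>b_8$, compare $a_1:b_{12}$. If $a_1>b_{12}$, output $b_1,\ldots,b_{12}$. Then $(p,q)=(0,12)$ and $c=9$, and the gain is $6$. Otherwise we know either $0\leq h_1\leq7$ after $8$ comparisons or $8\leq h_1\leq11$ after $9$. Binary search determines $h_1$ with $c=11$ in total. Since $h_2\geq13$, we can output $(p,q)=(1,13)$, and the gain is $14$.

In every case the output is nonempty, and no element beyond $a_7$ or $b_{17}$ is examined or output.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove $38M(m,n)\leq55m+29n-36$ by induction on $m+n$. If $9n\leq17m+2$, then $38(m+n-1)\leq55m+29n-36$, and tape merge suffices. Assume from now on that $9n>17m+2$.

Suppose $m\geq9$. Then $n\geq18$, and we run the procedure of Theorem~\ref{thm:round}. It outputs some $(p,q)$ with $38c\leq55p+29q$ and leaves both lists nonempty. By induction,
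$$38\bigl(c+M(m-p,n-q)\bigr)\leq55m+29n-36.$$

Suppose $m\leq8$. Then either $n\geq2m+1$, or $n=2m$ and $m\geq3$. If $n\geq2m+1$, then $29n-38\lfloor n/2\rfloor\geq20m+20\geq21m-2$. So Lemma~\ref{lem:known}(c) gives
$$38M(m,n)\leq76m+38\lfloor n/2\rfloor-38\leq55m+29n-36.$$
If $n=2m$ and $m\geq3$, Lemma~\ref{lem:known}(d) gives $38M(m,2m)\leq114m-76\leq113m-36$, as required.

Each round takes constant time and outputs at least one element. The algorithm ends with tape merge, with the procedure of Lemma~\ref{lem:known}(c), or with a problem of bounded size. So the running time is $O(m+n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Theorem~\ref{thm:main} can be rewritten as
$$\sav(m,n)\geq\frac{9n-17m-2}{38}.$$
This gives (a) and (b), and also (c) for $r\leq2$. For $2m\leq n\leq4m$, it gives $M_{bm}(m,n)-M(m,n)\geq(21m-10n)/38-O(1)$, which is the rest of (c).
\end{proof}

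The weights $55$ and $29$ come from two extreme runs of a round. In Case 1 it may output $(7,9)$ with $17$ comparisons, and in Case 11 it outputs $(4,16)$ with a bound of $18$ comparisons. Two runs of the first kind and one of the second account for $(18,34)$ with $52$ comparisons. This is one comparison per element, at ratio $17/9$.

\section{The threshold for tape merge}\label{section:threshold}

Theorems~\ref{thm:threshold} and~\ref{thm:universal} both rest on cutting the output into blocks.

\begin{lemma}\label{lem:blocks}
Let $K\geq1$ and $N=m+n$. Divide the merged list into consecutive blocks of $K$ elements, the last of which may be shorter. Let block $t$ contain $p_t$ elements of $A$ and $q_t$ elements of $B$. There is an algorithm that, without knowing these numbers in advance, merges the lists with at most
$$\frac NK\lceil\lg(K+1)\rceil+\sum_tM(p_t,q_t)$$
comparisons.
\end{lemma}

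\begin{proof}
Suppose at least $K$ elements remain. For $1\leq i\leq K$, a remaining element $a_i$ lies in the next block if and only if $b_{K+1-i}$ does not exist or exceeds $a_i$. So binary search finds $p_t\in\{0,\ldots,K\}$ with at most $\lceil\lg(K+1)\rceil$ comparisons. The composition of a shorter last block is known without comparisons. Each block is then merged optimally.
\end{proof}

The next lemma shows that a saving at one pair of sizes carries over to sparser pairs with a loss of at most one comparison.

\begin{lemma}\label{lem:transfer}
Let $1\leq k\leq\ell$ and $d=\sav(k,\ell)$. If $0\leq p\leq k$ and $q-p\geq\ell-k$, then $M(p,q)\leq p+q-d$.
\end{lemma}

\begin{proof}
We use induction on $p+q$. Since $M(k,\ell)\geq M(k,k)=2k-1$, we have $d\leq\ell-k$. This settles the case $p=0$. If $q-p=\ell-k$, then Lemma~\ref{lem:known}(a) and (b) give
$$M(p,q)\leq M(k,\ell)-M(k-p,k-p)\leq(k+\ell-1-d)-(2k-2p-1)=p+q-d.$$
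If $p\geq1$ and $q-p>\ell-k$, compare $a_1:b_1$. Both $(p-1,q)$ and $(p,q-1)$ satisfy the hypotheses, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $S$ be the set of $r\geq1$ for which $\sav(m,\lfloor rm\rfloor)=O(\log m)$. We claim that
\begin{equation}\label{eq:claim}
\text{if } 1\leq r<r' \text{ and } r\notin S,\text{ then }\sav(m,\lfloor r'm\rfloor)=\Omega(m).
\end{equation}
Put $\theta=1-(1+r)/(1+r')>0$. Since $r\notin S$, we can fix $k$ such that, with $\ell=\lfloor rk\rfloor$, $K=k+\ell$ and $d=\sav(k,\ell)$,
$$\theta d>\lceil\lg(K+1)\rceil.$$
Apply Lemma~\ref{lem:blocks} with this $K$ to the $(m,\lfloor r'm\rfloor)$ problem, and let $m$ grow. The number of blocks with $p_t>k$ is at most
$$\frac mk\leq\frac{(1+r)m}{K}=(1-\theta)\frac NK+O(1).$$
So at least $\theta N/K-O(1)$ full blocks have $p_t\leq k$, and hence $q_t\geq\ell$. By Lemma~\ref{lem:transfer}, each of them costs at most $K-d$. Every other block costs at most its size. Therefore
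$$M(m,\lfloor r'm\rfloor)\leq N-\bigl(\theta d-\lceil\lg(K+1)\rceil\bigr)\frac NK+O(1),$$
which proves \eqref{eq:claim}.

Let $\tau=\sup S$. Lemma~\ref{lem:known}(e) gives $\tau\geq38/25$, and Theorem~\ref{thm:alpha}(b) gives $\tau\leq17/9$. If $1\leq r<\tau$, choose $r'\in S$ with $r'>r$. Then \eqref{eq:claim} forces $r\in S$. If $r'>\tau$, choose $r$ with $\tau<r<r'$. Then $r\notin S$, and \eqref{eq:claim} shows that the saving at $r'$ is $\Omega(m)$. It is trivially $O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We may assume that $N$ is large. Apply Lemma~\ref{lem:blocks} with $K=\lfloor(\lg N)/4\rfloor$. By Lemma~\ref{lem:known}(a), $\sum_tM(p_t,q_t)\leq M(m,n)$ on every input. This gives the stated number of comparisons.

It remains to merge the blocks optimally in linear total time. Consider a $(p,q)$ problem with $p+q\leq K$. After any sequence of comparisons, the consistent vectors $(h_1,\ldots,h_p)$ are exactly the nondecreasing vectors that lie between a least and a greatest one. So there are at most $4^K$ states, and each has at most $K^2$ possible comparisons. Dynamic programming finds an optimal comparison and its two successor states, for every state and every $(p,q)$, in time $4^KK^{O(1)}=o(N)$. With these tables a block is merged in time $O(K)$, since $M(p,q)\leq K$.
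\end{proof}

\section{Conclusion}\label{section:conclusion}

We have shown that tape merge can be beaten by a linear number of comparisons at ratios strictly below $2$, by an algorithm with bounded lookahead. This lowers the upper bound on $\alpha(m)$ from $2m-3$ to $(17m+2)/9$.

We have not determined the critical ratio $\tau$, and we have no reason to believe that $17/9$ is best possible. A computer search over larger rounds may well lower it. We also do not know whether binary merge can be significantly improved at every ratio between $21/10$ and $3$.

Finally, Theorem~\ref{thm:threshold} leaves room for a logarithmic saving below $\tau$. We expect that there is none.

\begin{conjecture}
$\alpha(m)=\tau m+o(m)$.
\end{conjecture}

\end{document}
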